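# A short proof of Marin's structure theorem for the maximal cubic quotient of the braid algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin proved that the quotient $Q_n$ of the cubic Hecke algebra by Ishii's relation is free of rank 20 for $n=3$, free of rank 264 for $n=4$, and finitely generated for $n=5$. We give a short proof by hand, over the same ring and with the same basis of $Q_4$. The starting point is that Ishii's twelve-term relation is a commutator. We also identify $Q_n$ with Vogel's algebra for $n\le5$, over a power series ring.

## 1. Introduction

Let $R=\mathbb Z[a^{\pm1},b^{\pm1},c^{\pm1}]$. Let $s_1,\dots,s_{n-1}$ be the generators of the braid group $\mathrm{Br}_n$. A bar denotes an inverse. The cubic Hecke algebra $H_n$ is the quotient of $R\,\mathrm{Br}_n$ by $(s_1-a)(s_1-b)(s_1-c)=0$. Put $Q_2=H_2$. For $n\ge3$, let $Q_n$ be the quotient of $H_n$ by Ishii's relation [I]:

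$$
\begin{aligned}
\bar s_1s_2s_1={}&s_1s_2\bar s_1-a^{-1}s_1s_2+as_1\bar s_2+a\bar s_1s_2-a^3\bar s_1\bar s_2+a^{-1}s_2s_1\\
&-as_2\bar s_1-a\bar s_2s_1+a^3\bar s_2\bar s_1+a^2\bar s_1\bar s_2s_1-a^2s_1\bar s_2\bar s_1 .
\end{aligned}
$$

Write $u_i=R+Rs_i+R\bar s_i$ for the subalgebra generated by $s_i$. Products of submodules always mean $R$-spans.

**Theorem A** (Marin [M18]).

1. $Q_3$ is $R$-free of rank 20, and $Q_3=u_1u_2u_1+Rs_2\bar s_1s_2=u_1u_2u_1+R\bar s_2s_1\bar s_2$.
2. $Q_4$ is $R$-free of rank 264, with basis the braids listed in §4. The maps $Q_2\to Q_3\to Q_4$ are injective.
3. $Q_5=Q_4u_4Q_4u_4Q_4u_4Q_4$. In particular, $Q_5$ is a finitely generated $R$-module.

These are the three theorems of [M18], and the list in §4 is the basis $\mathcal B_{(2)}$ given there.

**Previous proofs.** The proof in [M18] uses computer-generated Gröbner bases on three strands. On four strands it computes the full action of $s_1$ and $s_2$ on a bimodule of rank 25. On five strands it uses those tables, handle reduction and a long case analysis. The lower bounds on the ranks are taken from Marin and Wagner [MW].

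Finite generation also follows from Marin's long proof that $H_5$ is free [M12]. Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar [G+] derive a 20-element spanning set for $n=3$ by hand, but for $n\ge4$ they treat a smaller quotient. I know of no other proof of Theorem A.

**What is new.** We keep Marin's filtration by the number of occurrences of the last generator. Lemma 1(a), Lemma 2(a), Proposition 3 and §§4.1–4.2 are streamlined versions of his arguments in [M12, M18], and are proved here in full. The main simplifications are these.

- The commutator form of the relation replaces the Gröbner bases (§2).
- One intertwining identity, equation (8), replaces the rank 25 tables (§4.3).
- On five strands we show directly that a fourth factor $u_4$ is never needed. The problem reduces to one braid identity, and we never have to compute the third layer of the filtration (§5).

The spanning arguments in §§2–5 use only the defining relations. Linear independence (§6) uses the standard monodromy deformation of two finite reflection groups. We use no result of [M18], [M12] or [MW], and no freeness theorem for Hecke algebras.

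The paper [M18] also states that $Q_n$ is isomorphic to Vogel's algebra for $n\le5$, working over a field of Laurent series. Theorem B in §7 proves this over a power series ring, without inverting the parameters.

## 2. The relation, and three strands

In §§2–5 we divide $s_i$, $b$ and $c$ by $a$, and so assume $a=1$. This multiplies each braid by a unit. In words, the digit $i$ stands for $s_i$, and $e$ is the identity. The letters $\epsilon,\eta$ denote signs. Put

$$p_i=s_i-e,\qquad q_i=\bar s_i-e=-\bar s_ip_i,\qquad t_i=s_i-\bar s_i .$$

Then $u_ip_i=Rp_i+Rq_i$.

Expanding shows that the left side of Ishii's relation minus the right side is $q_1t_2p_1-p_1t_2q_1$. All ordered pairs of adjacent generators are conjugate. So for $|i-j|=1$ the relation says

$$p_it_jq_i=q_it_jp_i,\qquad\text{that is,}\qquad s_i\text{ commutes with }p_it_jp_i. \tag{1}$$

Since $p_it_jq_i=-\bar s_i\,p_it_jp_i$, we get

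$$p_i\,t_j\,s_i^{\eta}\in u_i\,t_j\,s_i^{-\eta}+u_i\,t_j. \tag{2}$$

The relations are preserved by *reversal* of words, and by the *mirror* map, which inverts the $s_i$, $b$ and $c$.

A prime denotes the shift $s_i\mapsto s_{i+1}$. On the subalgebra $\langle s_1,\dots,s_{n-1}\rangle$ it is conjugation by $s_1^\epsilon\cdots s_n^\epsilon$. Thus, for $g$ in that subalgebra,

$$s_n^\epsilon\,g\,s_n^{-\epsilon}=d^{-1}g'd,\qquad d=s_1^\epsilon\cdots s_{n-1}^\epsilon. \tag{3}$$

We use the notation

$$A=\langle s_1,s_2\rangle,\qquad B=\langle s_1,s_2,s_3\rangle,\qquad D=u_1u_2u_1,$$

$$y=2\bar12,\qquad x=y'=3\bar23,\qquad \ell=2112,\qquad w=3\ell3,\qquad J=4w4.$$

The Jucys–Murphy braids $\ell$, $w$ and $J$ commute with $u_1$, $A$ and $B$ respectively.

**Lemma 1.**

(a) $H_3=D+u_1y=u_1u_2u_1u_2$. In particular, $H_3$ is spanned by 24 elements.

(b) In $Q_3$ we have $p_1y,\ yp_1\in D$. Moreover $Q_3=D+Rg$ for each $g\in\{y,\bar y,\ell,\bar\ell\}$.

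*Proof.* Work modulo $D$, and put $\kappa=bc$, so that $s_i^2\in\kappa\bar s_i+Rs_i+R$.

(a) We have $2^\epsilon u_12^{-\epsilon}\subset D$ by (3), and $2^\epsilon1^\epsilon2^\epsilon\in D$. Hence $u_2u_1u_2\subset D+Ry+R\bar y$, and

$$\ell\equiv\kappa y,\qquad \bar\ell\equiv\kappa^{-1}\bar y,\qquad 1y=\bar2122\equiv\kappa\bar y.$$

Therefore $u_1u_2u_1u_2=D+u_1y=D+u_1\ell$. This module contains $e$ and is stable under right multiplication by both $u_2$ and $u_1$, so it is $H_3$. The module $D=u_1+u_12u_1+u_1\bar2u_1$ is spanned by 21 words.

(b) The element $p_2t_1p_2$ commutes with $s_2$ and is killed by $(s_2-b)(s_2-c)$. Multiplying the latter relation by $\bar s_2^{\,2}$ gives

$$p_2t_1p_2+(b+c)\,q_2t_1p_2+\kappa\,q_2t_1q_2=0.$$

Modulo $D$ this reads $-y+\kappa\bar y\equiv0$. Thus $1y\equiv y$, and by reversal $y1\equiv y$. The rest follows from (a) and the congruences above. ∎

Let $\Phi=\{e,2,\bar2,21,2\bar1,\bar21\}$. By (2),

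$$p_1\bar2\bar1\in u_1\Phi,\qquad\text{so}\qquad D=u_1\Phi+R\,\bar2\bar1. \tag{4}$$

Hence $Q_3$ is spanned by the 20 words

$$\mathcal B=\{e,1,\bar1\}\Phi\ \cup\ \{\bar2\bar1,\ y\}.$$

Put $\mathcal E_1=\{e,2,\bar2,12,\bar12,1\bar2,\bar1\bar2,2\bar12\}$, and obtain $\mathcal E_2$ by exchanging the digits 1 and 2. Reversal and this exchange give

$$A=R\mathcal E_i+Ap_i\qquad(i=1,2). \tag{5}$$

We shall also use the obvious equality $A=R+Ap_1+Ap_2$.

## 3. Bimodule generators

Inside $Q_{n+1}$, with $n\ge3$, let

$$Q=\langle s_1,\dots,s_{n-1}\rangle,\qquad P=\langle s_1,\dots,s_{n-2}\rangle,\qquad F_k=Q(u_nQ)^k.$$

Note that $P$ commutes with $s_n$.

**Lemma 2.**

(a) $u_nu_{n-1}P\,\langle s_{n-1},s_n\rangle\subset F_2$.

(b) For $g\in P$, we have $p_{n-1}\,s_n^\epsilon s_{n-1}^\eta\,g\,s_{n-1}^\eta s_n^\epsilon\in QQ'Q$.

*Proof.* Write $s=s_n$ and $r=s_{n-1}$.

(a) By Lemma 1, $\langle r,s\rangle=u_{n-1}u_nu_{n-1}+Rs^{-\epsilon}r^\epsilon s^{-\epsilon}$ for either sign $\epsilon$. So it suffices to note that

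$$s^\epsilon u_{n-1}Ps^{-\epsilon}=s^\epsilon u_{n-1}s^{-\epsilon}P=r^{-\epsilon}u_nr^\epsilon P\subset F_1 .$$

(b) By (2), $p_{n-1}s^\epsilon r^\eta\in Qs^{-\epsilon}r^\eta+Qu_nr^{-\eta}+Qu_n$. Multiply on the right by $gr^\eta s^\epsilon$. The first term lands in $Qs^{-\epsilon}Qs^\epsilon$, which lies in $QQ'Q$ by (3). For the other two terms, $r^{-\eta}gr^\eta$ and $gr^\eta$ lie in $PP'P$, again by (3). Finally, $u_nPP'Pu_n\subset PQ'P$. ∎

**Proposition 3.** We have $Q_4=G+Rw+R\bar w$, where $G=AA'A=Au_3A+AxA$.

*Proof.* The two descriptions of $G$ agree by Lemma 1. By (3), $3^\epsilon A3^{-\epsilon}\subset G$. Since $A=D+R\ell^\epsilon$, we also have $3^\epsilon A3^\epsilon\subset G+Rw^\epsilon$. As $w$ commutes with $A$, it follows that $F_2=G+Aw+A\bar w$.

By Lemma 2(b), $p_2w^\epsilon\in G$. Conjugating by $121$ gives $p_1w^\epsilon\in G$. Hence $F_2=G+Rw+R\bar w$.

Now $u_3w^\epsilon\subset F_2$. By Lemmas 1(a) and 2(a), $u_3AA'=u_1\,u_3u_2u_1A'\subset F_2$. So $F_2$ is a left ideal containing $e$, and equals $Q_4$. ∎

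## 4. Four strands: 264 words

We show that each row of the following table spans the corresponding $A$-bimodule modulo the preceding one.

| Bimodule | Words | Number |
|---|---|---|
| $A$ | $\mathcal B$ | 20 |
| $A+A3A$ | $\mathcal B\,3\,\Phi$, $\ \mathcal E_1\{3\bar2\bar1,\,3y\}$ | 136 |
| $Au_3A$ | $\mathcal B\{\bar3,\bar32,\bar321\}$, $\ \mathcal E_2\{\bar3\bar2,\bar3\bar21\}$, $\ \{e,1,\bar1,2,\bar2\}\bar32\bar1$, $\ \bar3\bar2\bar1$, $\ \bar3y$ | 83 |
| $G$ | $\mathcal E_2x\cup x\mathcal E_2^{\rm rev}$, $\ 1x1^{\pm}$, $\ 2^{\pm}1x1$, $\ 1x12^{\pm}$, $\ 21x12^{\pm}$ | 23 |
| $Q_4$ | $3y3$, $\ \bar3\bar y\bar3$ | 2 |

Here $i^\pm$ ranges over $i$ and $\bar i$. The argument allows any spanning set of $Q_3$ in place of $\mathcal B$.

The first row was treated in §2. The last follows from Proposition 3, because $\ell\equiv\kappa y$ and $\bar\ell\equiv\kappa^{-1}\bar y$ modulo $D$.

### 4.1. The second row

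Since $s_3$ commutes with $u_1$, Lemma 1 and (4) give

$$A3A=A3\Phi+A3\bar2\bar1+A3y,\qquad p_13\bar2\bar1\in A3\Phi,\qquad p_13y\in A3\Phi+A3\bar2\bar1.$$

Now apply (5).

### 4.2. The third row

Work modulo the bimodule $A+A3A$. Then (1) and (2) hold with $\bar3$ in place of $t_3$. In particular,

$$p_2\bar3\bar2\in A\bar32+A\bar3. \tag{6}$$

Multiplying on the right by $s_1$ gives $p_2\bar3\bar21\in A\bar321+A\bar3$. By (5), the left module

$$T=A\bar3\{e,2,21,\bar2,\bar21\}$$

is therefore spanned by the first 76 words of the row.

Put $v=\bar32\bar1$ and $\tilde v=\bar3\bar2\bar1$. Modulo $T$ we have

$$p_1\tilde v\equiv p_1v,\qquad p_2\tilde v\equiv q_2v,\qquad p_21v\equiv0,\qquad p_2\bar1\tilde v\equiv0. \tag{7}$$

The reasons are, in order:

- $p_1(v-\tilde v)=\bar3p_1t_2\bar1$ lies in $T$ by (2).
- $p_2\bar3q_2\bar1=q_2\bar3p_2\bar1$ by (1), and $\bar3\bar1\in T$.
- $1v=\bar3\bar2\cdot12$. Apply (6), noting that $\bar312=1\bar32$ and $\bar3212=1\bar321$ lie in $T$.
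- $\bar1\tilde v=\bar3\bar2\cdot\bar1\bar2$. Apply (6), noting that $\bar3\bar1\bar2=\bar1\bar3\bar2$ and $\bar32\bar1\bar2=\bar1\bar3\bar21$ lie in $T$.

Let $L=T+u_1v+u_2v$. It is stable under left multiplication by $s_2$, because (7) gives $21v\equiv1v$ and

$$p_2\bar1v\equiv p_2(v-\tilde v+\bar1\tilde v)\equiv p_2v-q_2v.$$

It is then stable under $s_1$, because

$$1\,2^\epsilon v=\bar2\,1^\epsilon\,21v\equiv\bar2\,1^\epsilon\,1v\in L.$$

So $L$ is a left $A$-module. By (7), $A\tilde v\subset L+R\tilde v$. Hence $A\bar3D=L+R\tilde v$.

Finally, $p_1\bar3y\in\bar3D$ by Lemma 1, and (2) gives

$$p_2\bar3y\in A\bar3\,\bar2\bar12+A\bar3\,\bar12\subset A\bar3D.$$

Thus $A\bar3A=L+R\tilde v+R\bar3y$, as required.

### 4.3. The fourth row

Work modulo the bimodule $Au_3A$. Lemma 1 gives $p_2x=xp_2=0$. Therefore

$$AxA=Ax+xA+AmA,\qquad\text{where }m=p_1xp_1.$$

By (5) and reversal, $Ax+xA$ is spanned by the first 15 words of the row.

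Since $323=232$ vanishes in this quotient, $m=-\,3\,(p_1t_2p_1)\,3$. So $m$ commutes with $s_1$, by (1). Put

$$M=u_1m=mu_1=Rp_1xp_1+Rp_1xq_1.$$

From $2x=x$ we get $121x=212x=21x$, and hence $12p_1x=21x-1x=p_2p_1x$. Thus $12\mu=p_2\mu$ for every $\mu\in M$. Apply this to both $1\mu$ and $\mu$:

$$p_2\,1\mu=121\mu=212\mu=2\,p_2\mu. \tag{8}$$

It follows that $p_2M=u_2p_2m=Rp_2m+Rq_2m$. Moreover, $M+p_2M$ is stable under $s_2$ by (8), and under $s_1$ because $1p_2\mu=p_2\mu-1\mu$. So $Am=M+p_2M$.

Reversal gives the same statements on the right. Hence $AmA$ is spanned by the eight elements

$$p_1x\{p_1,q_1\},\qquad\{p_2,q_2\}m,\qquad m\{p_2,q_2\},\qquad p_2m\{p_2,q_2\}.$$

Modulo the $u_2$-bimodule $Ax+xA$, we have $m\equiv1x1$ and $p_1xq_1\equiv1x\bar1$. So these eight elements reduce to combinations of the last eight words of the row.

This proves that the 264 words span $Q_4$.

## 5. Five strands

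Now $F_k=B(u_4B)^k$. It suffices to prove $F_4\subset F_3$, since $F_3$ is then an ideal containing $e$.

**Step 1: $u_4BA''\subset F_2$ and $A''Bu_4\subset F_2$.**

By the mirror map and reversal, it suffices to treat $4BA''$. From $A=u_2u_1u_2u_1$ and $1\bar2=\bar2\,\bar12\,1$ we get

$$A=u_2\{e,\,12,\,\bar1\bar2,\,\bar12\}u_1.$$

By (3), the elements $x\,12=12\,3y\bar3$ and $x\,\bar1\bar2=\bar1\bar2\,\bar3y3$ lie in $Au_3Au_3$. So do $x$, $w$ and $\bar w$. Proposition 3 and $A'=u_2u_3u_2+Rx$ therefore give

$$B=Au_3Au_3u_1+Ax\bar12\,u_1.$$

Recall that $A$ commutes with $s_4$, and $u_1$ commutes with $A''$. Lemma 2(a) thus handles the first summand. For the second, use $432\,A''=A'\,432$:

$$4x\bar12\,A''=(43\bar4)\,\bar2\bar1\,432\,A''=\bar343\,\bar2\bar1\,A'\,432\subset F_2.$$

**Step 2: $F_4\subset F_3+SS$, where $S=Bw'B+B\bar w'B$.**

The bimodule $BB'B$ contains $u_4AA'Au_4$. By (3), it also contains $4^\epsilon B4^{-\epsilon}$. By Proposition 3, the $B$-bimodule $F_2$ is therefore generated by $BB'B$ and the four elements $X=4^\epsilon w^\eta4^\epsilon$.

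Each $X$ commutes with $A$. By Lemma 2(b) and reversal, $p_3X$ and $Xp_3$ lie in $BB'B$. Hence $BXB\subset BB'B+AX$, and $AX\subset u_4Bu_4$. Applying the shift of Proposition 3 to $B'$, we obtain

$$F_2=BA''B+S+u_4Bu_4.$$

Since $(u_4Bu_4)^2\subset F_3$, Step 1 now shows that every $g\in u_4Bu_4$ satisfies

$$F_2\,g\subset F_3+Sg,\qquad g\,F_2\subset F_3+gS.$$

The first inclusion gives $F_4\subset F_3+SF_2$. The second, applied to $g=w'$ and $g=\bar w'$, gives $SF_2\subset F_3+SS$.

**Step 3: $SS\subset F_3$.**

Let $z=(12)^3\in A$. The full twist $Z=zw$ is central in $B$. By Proposition 3, $B=AA'A+AZ+A\bar Z$. Conjugation by the half twist exchanges $A$ and $A'$ and fixes $Z$, so

$$B=A'AA'+A'Z+A'\bar Z.$$

The element $w'$ commutes with $A'$. Also $(w')^\epsilon A(w')^\eta\subset F_3$, because the two inner powers of $s_4$ merge. So only the elements $(w')^\epsilon Z^{\pm1}(w')^\eta$ remain.

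By (3), $w'=d\,4w\bar4\,\bar d$ with $d=123$. Since $J=4w4$ commutes with $w$,

$$
\begin{aligned}
(w')^\epsilon Z(w')^\eta
&=dz\cdot4w^\epsilon\,\bar4w4\,w^\eta\bar4\cdot\bar d\\
&=dz\cdot4w^\epsilon\,\bar4^{\,2}J\,w^\eta\bar4\cdot\bar d\\
&=dz\cdot4\,w^\epsilon\,\bar4^{\,2}\,w^\eta\,4\cdot w\bar d.
\end{aligned}
$$

This braid involves three powers of $s_4$, so it lies in $F_3$. So does its inverse, which settles the case of $\bar Z$.

Thus $Q_5=F_3$. Since $B$ is finitely generated over $R$, Theorem A(3) follows. ∎

## 6. Linear independence

We restore the parameter $a$, and digits are numbers again. Let $\omega=\exp(2\pi i/3)$, $z=(s_1s_2)^3$, and $W_n=\mathrm{Br}_n/\langle\!\langle s_1^3\rangle\!\rangle$. We use two standard facts.

**The finite groups** [C, LT]. The groups $W_3$ and $W_4$ are the complex reflection groups $G_4$ and $G_{25}$. We have $W_3\cong SL_2(\mathbb F_3)$, with $z\mapsto-1$. Also $W_4=N\rtimes W_3$, where $N$ is extraspecial of order 27 and $W_3$ acts naturally on $N/Z(N)=\mathbb F_3^2$.

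**Monodromy** [BMR, §§2 and 4]. Embed $R$ in $\mathcal O=\mathbb C[[h_0,h_1,h_2]]$ by

$$(a,b,c)=(\exp h_0,\ \omega\exp h_1,\ \omega^2\exp h_2).$$

For $n=3,4$, the Knizhnik–Zamolodchikov connection gives a homomorphism $H_n\otimes\mathcal O\to\mathcal OW_n$ that reduces to the natural map at $h=0$.

This homomorphism is onto, by Nakayama's lemma. As $|W_3|=24$, Lemma 1(a) shows that $H_3$ is free and that $H_3\otimes\mathcal O\cong\mathcal OW_3$. The latter is a product of matrix algebras.

The irreducible representations of $W_3$ are $\chi^k$, $\chi^kU$ (for $k=0,1,2$) and $V$. Here $\chi(s_i)=\omega$. The representation $U$ is self-dual of dimension 2, and $s_1$ has eigenvalues $\omega,\omega^2$ on it. Finally, $U\otimes U=1+V$.

By (1), $Q_n=H_n/(\iota)$, where

$$\iota=[\,s_1,\ (s_1-a)(s_2-a^2\bar s_2)(s_1-a)\,].$$

**Lemma 4.** The element $\iota$ vanishes in every matrix factor of $H_3\otimes\mathcal O$ other than that of $U$. Moreover, $(z+b^3c^3)\iota=0$ in $H_3$.

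*Proof.* Let $\pi_a,\pi_b,\pi_c$ be the spectral projectors of $s_1$, which exist over $\mathcal O$. Since $\bar s_2=\bar z\,s_1^2s_2s_1^2$, we have

$$\iota=(b-a)(c-a)(b-c)\,\bigl(1-(abc)^2\bar z\bigr)\,(\pi_bs_2\pi_c-\pi_cs_2\pi_b).$$

In each factor other than $U$ and $V$, one of $\pi_b,\pi_c$ vanishes.

On $V$, the central element $z$ is a scalar congruent to $1$ at $h=0$. Taking determinants gives $z^3=(abc)^6$. Hence $z=(abc)^2$, and $\iota=0$ there.

On $U$, similarly, $z\equiv-1$ and $z^2=(bc)^6$, so $z=-b^3c^3$. ∎

Call an irreducible representation $\rho$ of $W_n$ *good* if its restriction to $W_3$ does not contain $U$. The central idempotent of the factor $U$ then acts on $\rho\otimes\mathcal O$ as an idempotent that vanishes at $h=0$, hence as zero. So $\iota$ acts as zero. Consequently $Q_n\otimes\mathcal O$ surjects onto a free $\mathcal O$-module of rank $\sum_{\rho\text{ good}}(\dim\rho)^2$.

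For $n=3$ this rank is $24-4=20$.

For $n=4$, let $\theta$ be the reflection representation, in which $s_1$ has eigenvalues $1,1,\omega$, tensored with $\chi$. Its restriction to $W_3$ is $\chi+U$. On $N$, the representations $\theta$ and $\theta^*$ are faithful of dimension 3, hence irreducible, and their central characters differ.

By Clifford theory, the representations $\sigma$, $\theta\sigma$ and $\theta^*\sigma$, for $\sigma\in\operatorname{Irr}W_3$, are therefore irreducible and distinct. The representation $\theta\theta^*-1$ is also irreducible. Indeed, on $N$ it is the sum of the eight nontrivial characters of $\mathbb F_3^2$, which $W_3$ permutes transitively. We now count the good representations among these.

- The representations $\sigma\ne U$ contribute 20.
- The representation $\theta\sigma$ is good exactly when $\sigma$ does not occur in $(\chi^2+U)U=\chi^2U+1+V$. This leaves $\sigma=\chi,\chi^2,U,\chi U$, which contribute $9(1+1+4+4)=90$. Their duals contribute another 90.
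- The representation $\theta\theta^*-1$ restricts to $1+\chi U+\chi^2U+V$. It is good, and contributes 64.

The total is 264. A set of $r$ elements spanning $\mathcal O^r$ is linearly independent. So our spanning sets of 20 and 264 words are independent over $R$.

The basis of $Q_4$ contains $\mathcal B$, which contains the basis $\{1,s_1,\bar s_1\}$ of $Q_2$. This gives the injectivity statements and completes the proof of Theorem A. ∎

## 7. Vogel's algebra

This section is not used in the proof of Theorem A.

Let $\mathfrak t_n$ be the complex Lie algebra with generators $\tau_{ij}=\tau_{ji}$ and relations $[\tau_{ij},\tau_{kl}]=[\tau_{ij},\tau_{ik}+\tau_{jk}]=0$, for distinct indices. Put $\mathfrak B_n=\mathbb C\mathfrak S_n\ltimes U(\mathfrak t_n)$, and write $\tau=\tau_{12}$ and $\sigma=(1\,2)$. Vogel's algebra $\mathfrak V_n$ is the quotient of $\mathfrak B_n[\alpha,\beta]$ by

$$\tau\sigma=\tau,\qquad\tau^2-(\alpha+\beta)\tau+\tfrac12\alpha\beta(1+\sigma)=0. \tag{9}$$

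It is graded, with $\tau_{ij}$, $\alpha$ and $\beta$ in degree one.

**Theorem B.** Make $\Lambda=\mathbb C[[\alpha,\beta]]$ an $R$-algebra by $(a,b,c)=(-1,\exp\alpha,\exp\beta)$. For $2\le n\le5$,

$$Q_n\otimes_R\Lambda\cong\mathfrak V_n\otimes_{\mathbb C[\alpha,\beta]}\Lambda.$$

To recover the setting of [M18], substitute complex multiples of $h$ for $\alpha$ and $\beta$, invert $h$, and rescale the $\tau_{ij}$.

The key step is a nilpotency argument, in the spirit of the sandwich algebras of Kostrikin and Zelmanov.

**Lemma 5.** Specialize $Q_n$ over $\mathbb C$ at $(a,b,c)=(-1,1,1)$. For $n\le5$, the ideal generated by $s_1^2-1$ is nilpotent.

*Proof.* Put $\nu_i=s_i^2-1$. The cubic relation gives $\nu_is_i=\nu_i$, so $\nu_i^2=0$ and $s_i-\bar s_i=\nu_i$. The relation $\iota=0$ becomes $\nu_1\nu_2(s_1+1)=(s_1+1)\nu_2\nu_1$. Multiplying on the left by $\nu_1$ gives $\nu_1\nu_2\nu_1=0$.

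*Relations in a free subgroup.* Let $m=n-1$ and $x_k=s_m\cdots s_{k+1}\,s_k^2\,\bar s_{k+1}\cdots\bar s_m$. The $x_k$ generate the kernel of the map on pure braids that forgets the last strand.

For $k<m$, conjugation by $\bar s_k$ applies the move $(f,g)\mapsto(fg\bar f,f)$ to $(x_k,x_{k+1})$ and fixes the other $x_i$. Thus every subsequence of $(x_1,\dots,x_m)$ is simultaneously conjugate to the final segment of the same length.

Call the simultaneous conjugates of these subsequences *admissible*. Admissibility is preserved by the move, applied to adjacent terms. It is also preserved by cyclic rotation: move the first term to the end, then conjugate by its inverse.

An admissible pair $(1+X,1+Y)$ is conjugate to $(s_1^2,s_2^2)$. Hence

$$X^2=XYX=0,\qquad(1+X)Y(1+X)^{-1}=Y+[X,Y].$$

So in an admissible sequence we may merge adjacent terms $1+X,\,1+Y$ into $1+Y+[X,Y]$. Put $X_i=x_i-1$, and $X_i=0$ if $m<i\le4$. Rotating $x_i$ to the front and merging the other terms gives, successively, for distinct indices,

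$$X_i^2=X_iX_jX_i=X_i[X_j,X_k]X_i=X_i[[X_j,X_k],X_l]X_i=0.$$

For the last relation, the two ways of merging three terms give two bracketings. These span all the others by the Jacobi identity.

*Long words vanish.* Denote words in the $X_i$ by their indices. In a nonzero word, any three consecutive letters are distinct. Also $ijkij=ikjij=0$, so any five consecutive letters include the letter 1.

Suppose some word of length 12 is nonzero, and take the lexicographically largest one. It has no subword $i1ji$ or $i1jki$, since the relations would rewrite it in terms of larger words.

The letter 1 occurs in one of positions 2 to 6. If $i$ precedes it, the word must continue as $i\,1jk1$, where $\{i,j,k\}=\{2,3,4\}$. For the same reason, the next three letters are $ij1$ or $ji1$. But

$$1jk1ij1=1jk1ji1=1kj1ji1=0,$$

because the last word contains $j1j$. This contradiction shows that all words of length 12 vanish.

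*Conclusion.* The group generated by the $x_k$ therefore acts unipotently on every module. It is subnormal in $\mathrm{Br}_n$, and our algebra is finite-dimensional by Theorem A. By Clifford's theorem, this group acts semisimply on each simple module, hence trivially. So $s_1^2-1$ lies in the Jacobson radical, which is nilpotent. ∎

*Proof of Theorem B.* Let $\mathfrak m$ be the ideal of $\Lambda\mathrm{Br}_n$ generated by $\alpha$, $\beta$ and $s_1^2-1$. The theorem of Kohno and Drinfeld ([D]; see [BN, §3]) identifies the $\mathfrak m$-adic completion of $\Lambda\mathrm{Br}_n$ with the degree completion of $\mathfrak B_n[\alpha,\beta]$. Under this identification, $s_1\mapsto\sigma\exp\tau$.

Split the commutative ring $\Lambda[[\tau]][\sigma]/(\sigma^2-1)$ according to the sign of $\sigma$. At $\sigma=-1$, the cubic polynomial in $s_1$ is a unit times $\tau$. At $\sigma=1$, it is a unit times $(\tau-\alpha)(\tau-\beta)$. So it generates the same ideal as (9). Hence the completion of $H_n\otimes\Lambda$ is the degree completion $\widehat{\mathfrak V}_n$.

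In this completion $z+b^3c^3$ is a unit, being congruent to 2 modulo $\mathfrak m$. So $\iota=0$ by Lemma 4, and $\widehat{\mathfrak V}_n$ is also the completion of $Q_n\otimes\Lambda$.

By Lemma 5, the $\mathfrak m$-adic topology on $Q_n\otimes\Lambda$ is the $(\alpha,\beta)$-adic one. By Theorem A this module is finitely generated, so it is already complete. Thus $Q_n\otimes\Lambda\cong\widehat{\mathfrak V}_n$.

In particular $\mathfrak V_n/(\alpha,\beta)$ is finite-dimensional. By the graded Nakayama lemma, $\mathfrak V_n$ is a finitely generated $\mathbb C[\alpha,\beta]$-module. Therefore $\widehat{\mathfrak V}_n=\mathfrak V_n\otimes\Lambda$. ∎
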